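\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical times for SDEs with unbounded drifts]{Critical Times for Malliavin and Sobolev Differentiability of Singular SDEs with Unbounded Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measurable drift, linear growth, Malliavin calculus, Sobolev flows, sharp constants.}
\subjclass[2020]{60H10, 60H07, 37H15}

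\begin{abstract}
We consider the SDE $\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}B_t$ in $\R^d$, where $b$ is Borel measurable and $|b(t,x)|\le k(1+|x|)$. For every $d\ge1$ and $p\ge3/2$ we prove that $X_t\in\D^{1,p}$ for all such drifts if and only if
\[
kt<\frac{\arctan(2p-1)}{2p-1}+\frac12\log\Big(1+\frac1{2p(p-1)}\Big).
\]
This criterion extends to all $p>1$ when $d=1$, and it fails for $p<10/7$ when $d\ge2$. We also find the exact times and Gaussian weights for which the stochastic flow lies in $L^m(\Omega,W^{1,p}(\R^d,\fp))$, $m\le p$. These results correct two theorems of Menoukeu-Pamen and Mohammed, which were stated for arbitrary times, and put them in optimal form. As an application, we show that for bounded drifts the optimal exponential growth rate of the $p$-th moment of the derivative of the flow is $2p(p-1)\|b\|_\infty^2$, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

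This paper answers two questions about the SDE
\begin{equation}\label{sde}
\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}B_t,\qquad 0\le t\le T,\qquad X_0=x\in\R^d,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $b$ is a Borel function satisfying
\begin{equation}\label{growth}
|b(t,x)|\le K+k|x|.
\end{equation}
For how long is the solution Malliavin differentiable? For how long do the Sobolev norms of its flow have finite moments?

For bounded $b$, strong existence and uniqueness are due to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}; see Krylov and R\"ockner \cite{KR} for integrable drifts. Building on an estimate of Davie \cite{Dav}, Menoukeu-Pamen et al.\ \cite{MMNPZ} proved Malliavin differentiability for bounded $b$, and Mohammed, Nilssen and Proske \cite{MNP} constructed a Sobolev differentiable flow. Quantitative bounds on its derivative are given in \cite{Rez,FT}. The theory now covers critical local singularities; see Luo and Zhao \cite{LZ} and the references there. Their hypotheses are uniform under spatial translations and do not include \eqref{growth}.

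Xie and Zhang \cite{XZ} allow linear growth, provided that outside a ball the drift is locally Lipschitz with a subquadratic Lipschitz constant. Under \eqref{growth} alone, Nilssen \cite{Nil} treated $d=1$ and short times. The closest work to ours is that of Menoukeu-Pamen and Mohammed \cite{MM}. Their Theorems 3.1 and 3.4 assert, for every dimension and every time, that $X_t\in\D^{1,2}$ and that the flow lies in $L^2(\Omega,W^{1,p}(\R^d,\fp))$ whenever $\int e^{|x|^2}\fp(x)\dd x<\infty$. We show that these assertions need a restriction on time, and we find the exact restriction. It is expressed through the decreasing function
\begin{equation}\label{kappa}
\kappa(c):=\frac{\arctan\sqrt{1+2c}}{\sqrt{1+2c}}+\frac12\log\Big(1+\frac1c\Big),\qquad c>0.
\end{equation}

Our first result is that, for $p\ge3/2$ and any $d$, the solution $X_t$ belongs to $\D^{1,p}$ for all drifts of slope $k$ exactly when $kt<\kappa(2p(p-1))$. For $p=2$, the case considered in \cite{MM}, this reads
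\[
kt<\tfrac13\arctan3+\tfrac12\log\tfrac54=0.5279\ldots
\]
For $d=1$ the criterion holds for all $p>1$. For $d\ge2$ we prove that it does not extend to $p<10/7$. When $d\ge2$ and $p<3/2$ we obtain two-sided bounds on the critical time, but not its value.

Our second result concerns the flow. For the same exponents $p$ and all $0<m\le p$, the critical time for membership in $L^m(\Omega,W^{1,p}(\R^d,\fp))$ is $\kappa(2m(p-1))/k$. Below that time we determine the admissible Gaussian weights, endpoint included.

The upper bounds rest on Proposition \ref{key}. It says that the factor $\exp(-2p(p-1)\int|b|^2)$ compensates the $p$-th power of the Jacobian, in the norm of $L^{2-1/p}(\R^d)$. Energy estimates for parabolic equations satisfied by moments of derivatives were developed by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}; see also \cite{KSS,LZ}. To obtain the optimal constant and non-integer $p$, we measure the Jacobian in a Euclidean norm that is optimized at each point, in the spirit of Lewis \cite{Lew}, and we add a null Lagrangian to the energy. The lower bounds come from rapidly oscillating drifts. As an application we find the optimal growth rate of the moments of the Jacobian for bounded drifts.

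Section \ref{sec2} collects background and three preliminary lemmas. The main results are stated in Section \ref{sec3} and proved in Section \ref{sec4}. Section \ref{sec5} contains the application. Proposition \ref{key} is proved in the appendices.

\section{Preliminary Background}\label{sec2}

We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_r$ for the norm of $L^r(\mathrm{d}x)$, and $\Ball(x,\rho)$ for open balls. Throughout, $k>0$, $K\ge0$ and
\[
c_p:=2p(p-1).
\]
Let $\cB(K,k)$ be the set of Borel drifts satisfying \eqref{growth}, and $\cB_0(K,k)$ the subset of smooth compactly supported ones. A Borel drift is called \emph{regular} if it is $C^\infty$ in $x$ and each spatial derivative is bounded on bounded subsets of $[0,T]\times\R^d$.

\subsection{Some basic facts on stochastic flows}

Consider, forward and backward in time, the equation
\begin{equation}\label{flow}
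\phi_{s,t}(x)=x+\int_s^tb(u,\phi_{s,u}(x))\dd u+B_t-B_s,\qquad s,t\in[0,T].
\end{equation}
For $t<s$ this is the forward equation with drift $-b(s-u,\cdot)$ and Brownian motion $B_{s-u}-B_s$. We put $X_t^x=\phi_{0,t}(x)$. The following facts are taken from \cite{Ver} and \cite[Section 2, in particular Theorem 3 and Proposition 7]{MNP}.

\begin{thm}\label{known}
Let $b$ be bounded and Borel measurable.
\begin{enumerate}
\item[(a)] Equation \eqref{flow} has a pathwise unique strong solution. It has a jointly continuous version with $\phi_{u,t}\circ\phi_{s,u}=\phi_{s,t}$ for all $s,u,t$. For fixed $s,t$ and all $p<\infty$, almost surely $\phi_{s,t}\in W^{1,p}_{\rm loc}$.
\item[(b)] If smooth, compactly supported, uniformly bounded drifts $b_n$ converge to $b$ a.e., then $\phi^n_{s,t}(x)\to\phi_{s,t}(x)$ in $L^2(\Omega)$.
\item[(c)] If $b$ is smooth with compact support, $|b|\le1$ and $0\le t-s\le1$, then $E|\nabla\phi_{s,t}(x)|^\ell\le C(d,\ell)$ for all $x$ and $\ell\ge1$.
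\end{enumerate}
\end{thm}

For $b\in\cB(K,k)$, Gronwall's lemma gives
\begin{equation}\label{gron}
\sup_u|\phi_{s,u}(x)|\le e^{k|t-s|}\Big(|x|+K|t-s|+\sup_u|B_u-B_s|\Big),
\end{equation}
where $u$ runs between $s$ and $t$. So on the event $\{\|B\|_\infty\le j\}$, all trajectories starting in $\Ball(0,j)$ stay in a deterministic ball. By pathwise uniqueness, they do not depend on how $b$ is cut off outside that ball. Patching the cut-off flows shows that (a) holds for every $b\in\cB(K,k)$. Likewise, mollification and cut-off give $b_n\in\cB_0(K+k,k)$ with
\begin{equation}\label{approx}
\phi^n_{s,t}(x)\to\phi_{s,t}(x)\quad\text{in }L^\ell(\Omega)\text{ for all }\ell<\infty.
\end{equation}

For a Borel weight $\fp\ge0$, the space $W^{1,p}(\R^d,\fp)$ is defined by the finiteness of
\[
\|f\|_{1,p,\fp}:=\Big(\int_{\R^d}(|f|^p+|\nabla f|^p)\,\fp\dd x\Big)^{1/p}.
\]

\subsection{The Malliavin derivative}\label{mall}

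Let $D$ be the Malliavin derivative. The space $\D^{1,p}$ is the closure of the smooth functionals in the norm $(E|F|^p+E\|DF\|_{L^2[0,T]}^p)^{1/p}$. If $p>1$, an $L^p$-limit of a bounded sequence in $\D^{1,p}$ belongs to $\D^{1,p}$ \cite[Lemma 1.5.3]{Nua}. For a regular drift with compact support,
\begin{equation}\label{DX}
D_uX^x_t=\nabla\phi_{u,t}(X^x_u),\qquad u\le t.
\end{equation}
The operator $D$ is local on $\D^{1,1}$ \cite[Proposition 1.3.16]{Nua}. Hence \eqref{DX} also holds for every regular $b\in\cB(K,k)$ for which $X_t^x\in\D^{1,1}$.

\subsection{Preliminary facts}

For $c>0$ let $\Lambda_c$ solve
\[
\Lambda'=\Lambda^2+2\max_{0\le\vartheta\le1}\{\Lambda\vartheta+c(1-\vartheta^2)\},\qquad\Lambda(0)=0.
\]
With $\omega=\sqrt{1+2c}$, integration gives $\Lambda_c(\tau)=\frac{2c}{\omega}\tan(\omega\tau)$ until $\Lambda_c$ reaches $2c$, and $\Lambda_c(\tau)=2/(e^{2(\kappa(c)-\tau)}-1)$ afterwards. Thus $\Lambda_c$ is increasing and explodes at $\kappa(c)$. If $k\tau\le\kappa(c)$, the functions
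\begin{equation}\label{alpha}
\alpha(u)=k\Lambda_c(k(\tau-u)),\qquad\theta(u)=\min\{\alpha(u)/(2c),k\}
\end{equation}
satisfy, on $(0,\tau]$,
\begin{equation}\label{ricc}
-\dot\alpha=\alpha^2+2\alpha\theta+2c(k^2-\theta^2)\ge\alpha^2+2k\alpha,\qquad\alpha(\tau)=0.
\end{equation}

\begin{lemm}\label{path}
Let $0<k\tau<\kappa(c)$ and $\gamma>\frac k2\Lambda_c(k\tau)$. There are a continuous $\theta:[0,\tau]\to[0,k]$, a constant $C$ and an integrable functional $Z\ge1$ of $B|_{[0,\tau]}$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, every path $X_u=x+\int_0^u\beta+B_u$ with $|\beta_u|\le K+k|X_u|$ satisfies
\[
(1+|X_\tau|)^d\exp\Big(c\int_0^\tau|\beta_u-\theta(u)X_u|^2\dd u\Big)\le Ce^{\gamma|x|^2}Z.
\]
\item[(b)] Under $Z\dd P/EZ$, the process $B$ has the law of a Brownian motion plus an independent continuous process starting at $0$.
\end{enumerate}
\end{lemm}

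\begin{proof}
Choose $\eps>0$ so that the hypotheses still hold for $c'=(1+\eps)^3c$. Define $\alpha,\theta$ by \eqref{alpha} with $c'$ in place of $c$. Here $\|\cdot\|$ denotes the norm of $L^2(0,\tau)$. The quantity $\alpha-2c'\theta$ is nonnegative, and it vanishes unless $\theta=k$. Therefore
\[
c'|v-\theta y|^2+\alpha\,y\cdot v\le\big(\alpha\theta+c'(k^2-\theta^2)\big)|y|^2\qquad\text{if }|v|\le k|y|.
\]
Suppose that $\dot y=v+w$, $|v|\le k|y|$ and $y_0=x$. By \eqref{ricc},
\[
\tfrac{\mathrm d}{\mathrm du}\big(\tfrac12\alpha|y|^2\big)+c'|v-\theta y|^2\le\alpha\,y\cdot w-\tfrac12\alpha^2|y|^2\le\tfrac12|w|^2.
\]
Together with Gronwall's lemma this gives
\begin{equation}\label{control}
c'\|v-\theta y\|^2\le\tfrac12\alpha(0)|x|^2+\tfrac12\|w\|^2,\qquad|y_\tau|\le C(|x|+\|w\|).
\end{equation}

Expand
\[
B_u=\frac{u}{\sqrt\tau}\,\xi_0+\sum_{j\ge1}\frac{\sqrt{2\tau}}{\pi j}\sin\Big(\frac{\pi ju}{\tau}\Big)\xi_j
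\]
with independent standard Gaussian vectors $\xi_j$. Let $B^n$ be the sum of the terms with $j\le n$, and put $\rho=B-B^n$. Then $\rho_0=\rho_\tau=0$ and
\[
\|\dot B^n\|^2=\sum_{j\le n}|\xi_j|^2,\qquad\|\rho\|^2=\sum_{j>n}\frac{\tau^2}{\pi^2j^2}|\xi_j|^2.
\]
Put $y=X-\rho$, and write $\beta=v+v'$ with $|v|\le k|y|$ and $|v'|\le K+k|\rho|$. Apply \eqref{control} with $w=v'+\dot B^n$. Since $\beta-\theta X=(v-\theta y)+(v'-\theta\rho)$, Young's inequality gives
\[
c\|\beta-\theta X\|^2\le\frac{\alpha(0)}2|x|^2+\frac{\|\dot B^n\|^2}{2(1+\eps)}+C(1+\|\rho\|^2).
\]
Now $\alpha(0)/2<\gamma$ and $X_\tau=y_\tau$. So there are $\sigma\in(0,1)$ and $C_0$, independent of $n$, with
\[
d\log(1+|X_\tau|)+c\|\beta-\theta X\|^2\le\gamma|x|^2+\tfrac\sigma2\|\dot B^n\|^2+C_0(1+\|\rho\|^2).
\]
Fix $n$ with $2C_0\tau^2/(\pi n)^2\le\sigma$. Let $\sigma_j=\sigma$ for $j\le n$ and $\sigma_j=2C_0\tau^2/(\pi j)^2$ for $j>n$. Then $Z=\exp(\frac12\sum_j\sigma_j|\xi_j|^2)$ satisfies (a), and $EZ=\prod_j(1-\sigma_j)^{-d/2}<\infty$. Under $Z\dd P/EZ$ the $\xi_j$ are independent centred Gaussian vectors with covariances $(1+\frac{\sigma_j}{1-\sigma_j})I$. The excess variances are summable, which proves (b).
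\end{proof}

The next two lemmas will turn $L^r$ bounds into pointwise bounds.

\begin{lemm}\label{bdd}
Let $\ell\ge1$ and $1<r\le\infty$. There are $C,\eta>0$, depending only on $d,\ell,r$, with the following property. If $b$ is smooth with compact support and $|b|\le M$, then for all $s<t$, $x\in\R^d$, events $A$ and Borel $v\ge0$,
\[
E\big[1_A|\nabla\phi_{s,t}(x)|^\ell v(\phi_{s,t}(x))\big]\le C(t-s)^{-d/(2r)}e^{CM^2(t-s)}P(A)^\eta\|v\|_r.
\]
\end{lemm}

\begin{proof}
Theorem \ref{known}(c), the Markov property and Brownian scaling bound each moment of $\nabla\phi_{s,t}(x)$ by $Ce^{CM^2(t-s)}$. For $r<\infty$, Girsanov's theorem and H\"older's inequality give
\[
\|v(\phi_{s,t}(x))\|_{L^{\sqrt r}(\Omega)}\le e^{CM^2(t-s)}\|v(x+B_t-B_s)\|_{L^r(\Omega)}\le e^{CM^2(t-s)}(t-s)^{-d/(2r)}\|v\|_r.
\]
Apply H\"older's inequality with $2\eta=1-1/\sqrt r$.
\end{proof}

\begin{lemm}\label{short}
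Let $\ell\ge1$, $1<r\le\infty$ and $0\le\gamma_1<\gamma$. There are $\delta,C>0$ such that, for all $b\in\cB_0(K,k)$, $0<t-s\le\delta$, $x\in\R^d$ and $v\ge0$,
\[
E\big[|\nabla\phi_{s,t}(x)|^\ell e^{\gamma_1|\phi_{s,t}(x)|^2}v(\phi_{s,t}(x))\big]\le C(t-s)^{-d/(2r)}e^{\gamma|x|^2}\|v\|_r.
\]
\end{lemm}

\begin{proof}
Let $A_j=\{j\le\sup_{s\le u\le t}|B_u-B_s|<j+1\}$ for $j\ge0$. Then $P(A_j)\le4d\,e^{-j^2/(2d\delta)}$. On $A_j$ the trajectory is bounded by $\rho_j=e^{k\delta}(|x|+K\delta+j+1)$. There we may replace $b$ by a cut-off bounded by $M_j=K+k(\rho_j+2)$. By Lemma \ref{bdd}, the expectation is at most
\[
C(t-s)^{-d/(2r)}\|v\|_r\sum_{j\ge0}\exp\Big(\gamma_1\rho_j^2+C\delta M_j^2-\frac{\eta j^2}{2d\delta}\Big).
\]
For small $\delta$ we have $\gamma_1\rho_j^2+C\delta M_j^2\le\gamma|x|^2+C'(1+j^2)$, with $C'$ independent of $\delta$. It remains to take $\delta<\eta/(2dC')$.
\end{proof}

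\section{Statements of the Main Results}\label{sec3}

We call an exponent $p<\infty$ \emph{admissible} if $p\ge3/2$, or if $d=1$ and $p>1$.

\subsection{Malliavin differentiability of the strong solution}

\begin{thm}\label{main1}
Let $p$ be admissible, $x\in\R^d$ and $0<t\le T$.
\begin{enumerate}
\item[(i)] If $kt<\kappa(2p(p-1))$, then $X^x_t\in\D^{1,p}$ for every $K$ and every $b\in\cB(K,k)$.
\item[(ii)] If $kt\ge\kappa(2p(p-1))$, there is a regular drift with $|b(u,y)|\le k(1+|y|)$ for which $X^x_t\notin\D^{1,p}$.
\end{enumerate}
\end{thm}

For the remaining exponents we have the following bounds.

\begin{thm}\label{smallp}
Let $d\ge2$ and $1\le p<3/2$. The conclusion of Theorem \ref{main1}(i) holds if $kt<\kappa(p)$. The conclusion of Theorem \ref{main1}(ii) holds if
\[
kt\ge\kappa\big(\max\{2p(p-1),\,p(p+2)/4\}\big).
\]
\end{thm}

Since $p(p+2)/4>2p(p-1)$ for $p<10/7$, Theorem \ref{main1}(i) is false for those $p$ when $d\ge2$. For $\D^{1,1}$ the critical value of $kt$ is infinite if $d=1$, and it lies between $0.95$ and $1.07$ if $d\ge2$.

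\subsection{Sobolev differentiability of the stochastic flow}

Since $\phi_{s,t}^{-1}=\phi_{t,s}$, the next theorem covers the inverse flow as well.

\begin{thm}\label{main2}
Let $p$ be admissible, $0<m\le p$, $c=2m(p-1)$ and $\tau=|t-s|>0$. If $k\tau<\kappa(c)$, put
\[
\gamma_*:=\frac{pk}{2m}\Lambda_c(k\tau).
\]
\begin{enumerate}
\item[(i)] Let $k\tau<\kappa(c)$, $\gamma>\gamma_*$ and $K\ge0$. There is a constant $C$ such that, for every $b\in\cB(K,k)$ and every weight $\fp$,
\[
E\|\phi_{s,t}\|_{1,p,\fp}^m\le C\Big(\int_{\R^d}e^{\gamma|x|^2}\fp(x)\dd x\Big)^{m/p}.
\]
\item[(ii)] If $k\tau\ge\kappa(c)$, there is a regular $b\in\cB(k,k)$ with $E\|\nabla\phi_{s,t}\|^m_{L^p(\Ball(0,1))}=\infty$.
\item[(iii)] If $k\tau<\kappa(c)$, there is a regular $b\in\cB(k,k)$ with $E\|\phi_{s,t}\|^m_{1,p,\fp}=\infty$ for $\fp(x)=e^{-\gamma_*|x|^2}$.
\end{enumerate}
\end{thm}

The thresholds do not involve $K$, and $\gamma_*\to0$ as $k\to0$. This gives a class of unbounded drifts with no restriction on time.

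\begin{cor}
Let $b$ be Borel and locally bounded, with $\sup_t|b(t,x)|=o(|x|)$ as $|x|\to\infty$. Suppose that $\int e^{\gamma|x|^2}\fp\dd x<\infty$ for some $\gamma>0$. Then $X^x_t\in\D^{1,p}$ and $\phi_{s,t}\in L^m(\Omega,W^{1,p}(\R^d,\fp))$ for all $s,t\in[0,T]$ and all $m,p\in[1,\infty)$.
\end{cor}

\begin{rem}
Theorems \ref{main1}(ii) and \ref{main2}(ii) contradict the integrability assertions of \cite[Theorems 3.1 and 3.4]{MM}. In the proof of \cite[Proposition 4.11]{MM}, a series is bounded by $\exp(C|x|)$. This uses $\Gamma(2\cdot4^pn+1)$ where the preceding proposition gives $\Gamma(4^pn/2+1)$. With the latter, the bound has the form $\exp(C_pt|x|^2)$. The step length in the continuation argument must then depend on the order of the moment, and that order doubles at each step. Existence and uniqueness of the solution and of the flow are not affected.
\end{rem}

\section{Proofs of the Main Results}\label{sec4}

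\subsection{Proof of Sobolev differentiability of the flow}

The following estimate is the core of the paper.

\begin{prop}\label{key}
Let $p$ be admissible and $r=2-1/p$. Let $b$ be bounded, and continuous in $(t,x)$ together with all its spatial derivatives. Let $a(t,x)=\theta(t)x+a_0(t)$, where $\theta$ is scalar and $\theta,a_0$ are continuous. Then, for Borel $f\ge0$,
\[
\Big\|E\Big[|\nabla\phi_{0,t}|^p\exp\Big(-c_p\int_0^t|b-a|^2(u,\phi_{0,u})\dd u\Big)f(\phi_{0,t})\Big]\Big\|_r\le d^{p/2}e^{(p+d)\int_0^t|\theta|}\,\|f\|_r.
\]
\end{prop}

\begin{proof}
This is proved in Appendix \ref{appB}.
\end{proof}

\begin{prop}\label{point}
In the setting of Theorem \ref{main2}(i), let $s<t$. There are a constant $C$ and an integrable $Z\ge1$ such that, for all $b\in\cB_0(K,k)$ and all $x$,
\begin{equation}\label{pt}
E\big[Z^{1-p/m}|\nabla\phi_{s,t}(x)|^p\big]\le Ce^{\gamma|x|^2}.
\end{equation}
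\end{prop}

\begin{proof}
We may assume $s=0$. Fix $\gamma_1\in(\gamma_*,\gamma)$, and take $\delta<t$ as in Lemma \ref{short} with $\ell=p$ and $r=2-1/p$. Apply Lemma \ref{path} to the increments of $B$ on $[\delta,t]$, with $m\gamma_1/p$ in place of $\gamma$. Raise the inequality in (a) to the power $p/m\ge1$, noting that $cp/m=c_p$. This gives
\[
E\big[Z^{1-p/m}|\nabla\phi_{\delta,t}(y)|^p\big]\le Ce^{\gamma_1|y|^2}v(y),
\]
where, with $X_u=\phi_{\delta,u}(y)$ and $f=(1+|\cdot|)^{-d}\in L^r$,
\[
v(y)=E\Big[Z\,|\nabla\phi_{\delta,t}(y)|^p\exp\Big(-c_p\int_\delta^t|b(u,X_u)-\theta(u)X_u|^2\dd u\Big)f(X_t)\Big].
\]
By Lemma \ref{path}(b), $v/EZ$ is an average, over continuous paths $h$, of the same expectation without $Z$ and with the noise $B+h$. For fixed $h$, the process $X-h$ solves \eqref{flow} with drift $b(u,\cdot+h_u)$. Apply Proposition \ref{key} to this drift, with $a=\theta(u)(\cdot+h_u)$ and $f(\cdot+h_t)$. The bound does not depend on $h$, so Minkowski's inequality gives $\|v\|_r\le C$.

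Finally, $\nabla\phi_{0,t}(x)=\nabla\phi_{\delta,t}(X^x_\delta)\nabla\phi_{0,\delta}(x)$. Conditioning on the noise up to time $\delta$ and applying Lemma \ref{short} proves \eqref{pt}.
\end{proof}

We will use H\"older's inequality in the form
\begin{equation}\label{hold}
E\,Y^{m/p}\le\big(E[Z^{1-p/m}Y]\big)^{m/p}(EZ)^{1-m/p},\qquad Y\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
By time reversal we may assume $s<t$. Take $b_n$ as in \eqref{approx}, and apply Proposition \ref{point} with $K+k$ in place of $K$. For each ball $U$, the gradients $\nabla\phi^n_{s,t}$ are bounded in $L^p(\Omega\times U,Z^{1-p/m}\dd P\dd x)$, and $\phi^n_{s,t}\to\phi_{s,t}$ in this space. So the gradients converge weakly to $\nabla\phi_{s,t}$. Lower semicontinuity of the norm on $\Omega\times U'$, for all Borel $U'\subset U$, shows that \eqref{pt} holds for $b$ and a.e.\ $x$. Integrate against $\fp$ and use \eqref{hold} with $Y=\int|\nabla\phi_{s,t}|^p\fp\dd x$. The term $\int|\phi_{s,t}|^p\fp\dd x$ is controlled by \eqref{gron}.
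\end{proof}

\subsection{Proof of Malliavin differentiability}

\begin{proof}[Proof of Theorem \ref{main1}(i) and of the first part of Theorem \ref{smallp}]
Since $\kappa$ is continuous, we may assume $p>1$. By \eqref{approx} and Section \ref{mall}, it suffices to bound $E\|DX_t\|^p_{L^2}$ uniformly over $b\in\cB_0(K,k)$, for each $K$.

Take $m>p$ and $k'>k$. Put $\bar p=m$ if $p$ is admissible, and $\bar p=3/2$ otherwise. Let $c=2m(\bar p-1)$. If $m$ and $k'$ are close enough to $p$ and $k$, then $m\le\bar p$ and $k't<\kappa(c)$. Put $\alpha(u)=k'\Lambda_c(k'(t-u))$. Proposition \ref{point} for the pair $(\bar p,m)$ and \eqref{hold} give, for each fixed $u\le t$,
\[
E|\nabla\phi_{u,t}(y)|^m\le C_u\,e^{\alpha(u)|y|^2/2}.
\]
We have $y\cdot b(u,y)\le k'|y|^2+C$, and $\dot\alpha+\alpha^2+2k'\alpha\le0$ by \eqref{ricc}. By It\^o's formula, $\exp(\frac12\alpha(u)|X_u|^2-Cu)$ is therefore a supermartingale for large $C$. The Markov property now yields
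\begin{equation}\label{long}
E|\nabla\phi_{u,t}(X_u)|^m\le C_u.
\end{equation}

Choose $\ell\ge2$ with $1/m+1/\ell\le1/p$. By \eqref{gron}, there is $\gamma>0$ with $\sup_uEe^{\gamma|X_u|^2}\le C$. Lemma \ref{short} with $\gamma_1=0$, $r=\infty$ and $v=1$ then gives $\delta>0$ such that
\begin{equation}\label{brief}
E|\nabla\phi_{u,u'}(X_u)|^\ell\le C\qquad\text{for }0\le u'-u\le\delta.
\end{equation}
Fix a partition $0=s_0<\dots<s_n=t$ of mesh at most $\delta$. By \eqref{DX} and the chain rule,
\[
\|DX_t\|_{L^2}\le\sum_{j=1}^n|\nabla\phi_{s_j,t}(X_{s_j})|\Big(\int_{s_{j-1}}^{s_j}|\nabla\phi_{u,s_j}(X_u)|^2\dd u\Big)^{1/2}.
\]
By \eqref{long}, \eqref{brief} and H\"older's inequality, the right side is bounded in $L^p(\Omega)$.
\end{proof}

\subsection{Proof of optimality}

We first construct bounded drifts with a prescribed mean and a large Jacobian. Part (b) below uses alternating shears with randomly chosen directions. Random shears are a familiar device in the theory of mixing; see \cite{HR} for a recent use in SDEs.

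Fix $p\ge1$, $\eps>0$, step functions $0\le\mu\le\varrho$ on $[s,t]$, and $0\le\Sigma<\int_s^t(\varrho^2-\mu^2)$. Given drifts $\beta_N$ with flows $\phi^N$, put
\begin{align*}
\Gamma_N(x)&=\Big\{\sup_{s\le u\le t}\Big|\phi^N_{s,u}(x)-x-(B_u-B_s)-e_1\int_s^u\mu\Big|<\eps\Big\},\\
Y_N(x)&=1_{\Gamma_N(x)}|\nabla\phi^N_{s,t}(x)|^p.
\end{align*}

\begin{lemm}\label{osc}
\textup{(a)} There are regular drifts with $|\beta_N(u,x)|\le\varrho(u)$ such that, with $c=c_p$,
\begin{equation}\label{low}
\liminf_{N\to\infty}E[1_AY_N(x)]\ge P(A)e^{c\Sigma}
\end{equation}
for every $x$ and every event $A=\{B_\cdot-B_s\in O\}$ with $O$ open in $C([s,t];\R^d)$. Moreover, for every ball $U$,
\begin{equation}\label{lln}
P\Big(\int_UY_N\dd x\ge\tfrac12|U|e^{c_p\Sigma}\Big)\to1.
\end{equation}
\textup{(b)} If $d\ge2$, there are regular drifts with $|\beta_N(u,x)|\le\varrho(u)$ that satisfy \eqref{low} with $c=p(p+2)/4$.
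\end{lemm}

\begin{proof}
Choose $\lambda<1$ so that $v=\lambda(\varrho^2-\mu^2)$ satisfies $\int_s^tv>\Sigma$. Let $e$ be a unit vector. The set $\{l:|\mu e_1+le|\le\varrho\}$ is an interval $[-l_-,l_+]$ containing $0$, with $l_-l_+=\varrho^2-\mu^2$. A $2\pi$-periodic function with values $-l_-,l_+$ and mean zero has mean square $l_-l_+$. Multiplying a high Fej\'er mean of it by a constant in $[0,1]$ gives a real trigonometric polynomial $\chi_{u,e}$ with
\[
\text{mean }0,\qquad\text{mean square }v(u),\qquad|\mu(u)e_1+\chi_{u,e}\,e|\le\varrho(u).
\]
We take it independent of $u$ on each step of $(\mu,\varrho)$.

We use two consequences of It\^o's formula, on each step. Let $V=V^N$ be real Brownian motions with uniformly bounded drifts. Let $\psi_N$ be smooth functions with primitives $\Psi_N\to0$ uniformly. It\^o's formula for a primitive of $\Psi_N$, and for $\Psi_N$ itself, gives
\begin{equation}\label{ito}
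\int^u\psi_N(V)\dd u'\to0,\qquad\int\psi_N'(V)\dd u=-2\int\psi_N(V)\dd V+O(\|\Psi_N\|_\infty),
\end{equation}
where the convergence is uniform in $u$, in probability. For integers $j\ne0$ this applies to $e^{ijNx}$. It also applies to $e^{ijNx^2}$, whose primitive is $O(N^{-1/2})$.

\smallskip
(a) Put $\chi_N(u,x_1)=\chi_{u,e_1}(Nx_1^2)$ and $\beta_N=(\mu+\chi_N)e_1$. Let $V$ be the first coordinate of $\phi^N_{s,\cdot}(x)$, and abbreviate $\chi_N=\chi_N(u,V_u)$. By \eqref{ito}, the integrals of $\chi_N$, $\mu\chi_N$ and $\chi_N^2-v$ over $[s,u]$ tend to $0$ uniformly, in probability. In particular $P(\Gamma_N(x))\to1$. The second formula in \eqref{ito} gives
\[
(\partial_{x_1}V_t)^p=\exp\Big(p\int_s^t\partial_{x_1}\chi_N\dd u\Big)=M_N(x)\exp\Big(\int_s^t(c_p\chi_N^2-2p\mu\chi_N)\dd u+O(N^{-1/2})\Big),
\]
where
\[
M_N(x)=\exp\Big(-2p\int_s^t\chi_N\dd B^1-2p^2\int_s^t\chi_N^2\dd u\Big).
\]
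All moments of $M_N(x)$ are bounded uniformly in $N$ and $x$. Therefore
\begin{equation}\label{YM}
Y_N(x)\ge e^{c_p\Sigma}M_N(x)-\mathcal R_N(x),
\end{equation}
where $\|\mathcal R_N(x)\|_{L^2(\Omega)}$ is uniformly bounded and tends to $0$ for each $x$.

Under $M_N(x)\dd P$, the process $B-B_s+2pe_1\int_s^\cdot\chi_N$ is a Brownian motion. The added term still tends to $0$ in probability, because $M_N(x)$ is bounded in $L^2$. The portmanteau theorem gives $\liminf E[1_AM_N(x)]\ge P(A)$, which proves \eqref{low}.

For \eqref{lln}, take $x'$ with $x_1'\ne x_1$, and let $V'$ be the corresponding process. For nonzero integers $j,l$, put $E_N=\exp(iN(jV^2+lV'^2))$. It\^o's formula for $N^{-2}E_N$ shows that $\int_s^uE_N(jV+lV')^2\to0$ uniformly, in probability. In the same sense, $jV+lV'$ converges to
\[
\zeta_u=jx_1+lx_1'+(j+l)\Big(B^1_u-B^1_s+\int_s^u\mu\Big).
\]
Almost surely, $\zeta_u\ne0$ for a.e.\ $u$. Every subsequence has a further subsequence along which, almost surely, $E_N\zeta^2\to0$ weakly in $L^2(s,t)$. Since $|E_N|=1$, it follows that $E_N\to0$ weakly along it. Thus $\int_s^t\chi_N(u,V_u)\chi_N(u,V_u')\dd u\to0$, boundedly and in probability.

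Now $M_N(x)M_N(x')$ is a stochastic exponential with bounded integrand, multiplied by the exponential of $4p^2$ times this integral. Hence $E[M_N(x)M_N(x')]\to1$. So $\int_UM_N\dd x\to|U|$ in $L^2(\Omega)$, and \eqref{lln} follows from \eqref{YM}.

\smallskip
(b) Partition $[s,t]$ into intervals $I_1,\dots,I_J$ refining the steps. Take unit vectors $n_j$ in the plane of $e_1,e_2$, and let $n_j^\perp$ be their rotations by $\pi/2$. Put
\[
\beta_N(u,x)=\mu(u)e_1+\chi_j(Nn_j\cdot x)\,n_j^\perp\quad\text{for }u\in I_j,\qquad\text{where }\chi_j=\chi_{u,n_j^\perp}.
\]
On $I_j$, the process $V=n_j\cdot\phi^N_{s,\cdot}(x)$ is a Brownian motion with constant drift. Also $\nabla\beta_N$ is a scalar multiple of the nilpotent matrix $n_j^\perp n_j^\top$. By \eqref{ito}, $P(\Gamma_N(x))\to1$ and
\[
\nabla\phi^N_{s,t}(x)=(I+\xi_J^Nn_J^\perp n_J^\top)\cdots(I+\xi_1^Nn_1^\perp n_1^\top),\qquad\xi_j^N=-2\int_{I_j}\chi_j(NV)\,n_j\cdot\mathrm dB+o(1),
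\]
where $o(1)\to0$ in probability. By \eqref{ito} again, the brackets of these stochastic integrals tend to $4\int v$, and their brackets with $B$ tend to $0$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives $(B,\xi_1^N,\dots,\xi_J^N)\to(B,\xi_1,\dots,\xi_J)$ in law. Here the components are independent, and $\xi_j$ is centred Gaussian with variance $\sigma_j=4\int_{I_j}v$. Hence
\[
\liminf E[1_AY_N(x)]\ge P(A)\,E\big|(I+\xi_Jn_J^\perp n_J^\top)\cdots(I+\xi_1n_1^\perp n_1^\top)e_1\big|^p.
\]
Average the last expectation over independent uniform directions $n_j$. By rotation invariance and Taylor's formula, the average equals
\[
\prod_j\frac1{2\pi}\int_0^{2\pi}E\big(1+2\xi_j\sin\varphi\cos\varphi+\xi_j^2\cos^2\varphi\big)^{p/2}\dd\varphi=\prod_j\Big(1+\frac{p(p+2)}{16}\sigma_j+o(\sigma_j)\Big).
\]
For a fine partition this exceeds $e^{p(p+2)\Sigma/4}$. Some deterministic choice of directions does at least as well as the average.
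\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}(ii), \ref{main2}(ii), (iii) and of the second part of Theorem \ref{smallp}]
Let $c$ be the argument of $\kappa$ in the statement considered. After shifting or reversing time, we work on $[0,t]$. After decreasing $k$ if necessary, we are in the \emph{critical case} $kt=\kappa(c)$, except in Theorem \ref{main2}(iii), which we call the \emph{subcritical case}. By Section \ref{mall}, we must find a regular $b\in\cB(k,k)$ for which the relevant one of
\[
\mathcal I(b)=E\Big(\int_0^t|\nabla\phi_{u,t}(X_u^{x_0})|^2\dd u\Big)^{p/2},\qquad\mathcal J(b)=E\Big(\int|\nabla\phi_{0,t}|^p\fp\dd x\Big)^{m/p}
\]
is infinite. For $\mathcal I$, the point $x_0$ is the given starting point, and by reflection we may assume $x_0\cdot e_1\ge0$. For $\mathcal J$ we put $x_0=0$, and $\fp$ is $1_{\Ball(0,1)}$ in the critical case and $e^{-\gamma_*|x|^2}$ in the subcritical case.

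\smallskip
\textbf{Step 1: reduction.} It suffices to prove the following claim.

\emph{Let $b_0\in\cB(k,k)$ be regular and vanish outside $\Ball(0,L)$. Then the functional is unbounded on the set of regular, compactly supported $b\in\cB(k,k)$ that equal $b_0$ on $\Ball(0,L)$.}

Indeed, suppose that the functional exceeds $n$ at such a drift $b_n$. By monotone convergence, it still does so if we count only the trajectories that stay in a large ball $\Ball(0,L_n)$. Take $L_n\ge n$ so large that this ball also contains the support of $b_n$ and the previous ball. The claim gives $b_{n+1}$, equal to $b_n$ on $\Ball(0,L_n)$, at which the functional exceeds $n+1$. The limit of the $b_n$ is the required drift.

\smallskip
\textbf{Step 2: the extremal path.} Take $\alpha,\theta$ from \eqref{alpha} with $\tau=t$. The function $\theta$ is continuous on $[0,t]$, also in the critical case. Let $y$ be a positive multiple of $\exp(-\int_u^t(\theta+\alpha))$, and put $\eta=\alpha y$. By \eqref{ricc},
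\[
\dot y=\theta y+\eta,\qquad\dot\eta=-\theta\eta-2c(k^2-\theta^2)y,\qquad\eta(t)=0.
\]
This nonzero solution of a linear system extends to $u=0$, and $y$ is nondecreasing. In the critical case $\alpha(0+)=\infty$, so $y(0)=0$ and $\dot y(0)=\eta(0)>0$. In the subcritical case we normalize $y(0)=1$, so that $\eta(0)=\alpha(0)=2m\gamma_*/p$. Define
\[
Q(z)=\int_0^t\Big(c(k^2-\theta^2)z^2-\tfrac12(\dot z-\theta z)^2\Big)\dd u.
\]
The derivative of $Q$ at $y$ in a direction $w$ is $-\int_0^t(w\eta)'=w(0)\eta(0)$. Hence $z=\frac12+Ry$ satisfies
\begin{equation}\label{Q}
Q(z)=\tfrac12\eta(0)\big(y(0)R^2+R\big)+O(1).
\end{equation}
From now on $R$ is large, and constants do not depend on $R$ or $N$.

\smallskip
\textbf{Step 3: the drift.} Let $x_R(u)=x_0+Ry(u)e_1$, and let $s$ be the first time at which $Ry\ge L+1$. In the subcritical case $s=0$. In the critical case $s$ is of order $1/R$, and $z$ and $\int_0^s|\dot z|$ are $O(1)$ on $[0,s]$.

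Choose step functions $0\le\mu\le\varrho\le kz$ on $[s,t]$ that are uniformly close to $\theta z$ and $kz$. Choose $\Sigma$ slightly below $\int_s^t(\varrho^2-\mu^2)$. Define $h$ by $h(0)=0$ and $\dot h=\dot z-\mu1_{[s,t]}$. If the approximations are close enough, then
\[
c\Sigma-\tfrac12\int_0^t\dot h^2\dd u\ge Q(z)-C.
\]
Put $\eps=1/20$ and $A=\{\sup_{[0,t]}|B-he_1|<\eps\}$. The Cameron--Martin formula and symmetry give $P(A)\ge e^{-\frac12\int\dot h^2}P(\sup_{[0,t]}|B|<\eps)$. Consequently
\begin{equation}\label{PA}
P(A)e^{c\Sigma}\ge C^{-1}e^{Q(z)}.
\end{equation}

Take $\beta_N$ from Lemma \ref{osc}(a), or from Lemma \ref{osc}(b) if we are proving Theorem \ref{smallp} with $c=p(p+2)/4$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\Ball(0,\frac14)$ and supported in $\Ball(0,\frac12)$. Define
\[
b^N(u,x)=b_0(u,x)+1_{[s,t]}(u)\,\zeta(x-x_R(u))\,\beta_N(u,x).
\]
Where the second term is nonzero, $|x|\ge Ry(u)-\frac12>L$, and so $1+|x|\ge z(u)$. Thus $b^N$ belongs to the set described in the claim.

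\smallskip
\textbf{Step 4: lower bounds.} Let $\phi$ be the flow of $b^N$. On $[0,s]$ it is the flow of $b_0$, so there its Jacobians and their inverses are bounded by $C$. On $A$, for large $R$,
\begin{equation}\label{start}
|\phi_{0,s}(x)-x-(x_R(s)-x_R(0))|<2\eps\qquad\text{for all }x.
\end{equation}
Let $|x'-x_R(s)|<2\eps$. On $A\cap\Gamma_N(x')$, the $\beta_N$-trajectory from $(s,x')$ stays at distance less than $5\eps=\frac14$ from $x_R$. It is therefore also a $b^N$-trajectory, with the same Jacobian. So $|\nabla\phi_{s,t}(x')|^p\ge Y_N(x')$ on $A$.

In $\mathcal I$, keep only the integral over $[0,s]$. This gives $\mathcal I(b^N)\ge C^{-1}s^{p/2}E[1_AY_N(X_s^{x_0})]$. Condition on the noise up to time $s$, and apply \eqref{low}, Fatou's lemma, \eqref{PA} and \eqref{Q}. We obtain
\[
\liminf_N\mathcal I(b^N)\ge C^{-1}R^{-p/2}e^{\eta(0)R/2}.
\]

For $\mathcal J$, let $U=\Ball(x_R(s),\eps)$. In the critical case, \eqref{start} shows that $\phi_{0,s}^{-1}(U)\subset\Ball(0,1)$ on $A$. A change of variables gives $\int|\nabla\phi_{0,t}|^p\fp\ge C^{-1}\int_UY_N$ on $A$. Since $c=mc_p/p$, it follows from \eqref{lln}, \eqref{PA} and \eqref{Q} that
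\[
\liminf_N\mathcal J(b^N)\ge C^{-1}e^{\eta(0)R/2}.
\]
In the subcritical case $s=0$, and $\fp^{m/p}\ge e^{-\eta(0)(R+\eps)^2/2}$ on $U$. The same argument gives the lower bound $C^{-1}e^{\eta(0)(1-2\eps)R/2}$. All three bounds tend to infinity with $R$, which proves the claim.
\end{proof}

\section{Application to Bounded Drifts}\label{sec5}

Theorem \ref{known}(c) yields $E|\nabla\phi_{0,t}|^p\le Ce^{C\|b\|_\infty^2t}$ with an unspecified constant $C=C(d,p)$. We can now identify the best constant in the exponent.

\begin{thm}
Let $p$ be admissible. There is $C=C(d,p)$ such that, for every Borel drift with $|b|\le M$, every $t>0$ and a.e.\ $x$,
\[
E|\nabla\phi_{0,t}(x)|^p\le C(1+M^2t)^d\,e^{2p(p-1)M^2t}.
\]
For every $t$ and $x$, the supremum of the left side over regular drifts with $|b|\le M$ is at least $e^{2p(p-1)M^2t}$.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{osc}(a) with $\mu=0$ and $\varrho=M$. For the upper bound, approximation and scaling reduce us to smooth compactly supported $b$ with $M=1$. By Theorem \ref{known}(c) we may assume $t>1$. By Lemma \ref{bdd}, the event $\{|B_t|\ge Lt\}$ contributes at most a constant, if $L=L(d,p)$ is large. The complementary event contributes at most $E[|\nabla\phi_{0,1}(x)|^pv(X_1^x)]$, where
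\[
v(y)=E\big[|\nabla\phi_{1,t}(y)|^p\,1_{\Ball(x,(L+1)t)}(\phi_{1,t}(y))\big].
\]
Proposition \ref{key} with $a=0$ gives $\|v\|_r\le Ct^{d/r}e^{c_pt}$. Lemma \ref{bdd} on $[0,1]$ completes the proof.
\end{proof}

\appendix

\section{Two Matrix Inequalities}

\begin{lemm}\label{alg}
Let $q\ge2$, or let $d=1$ and $q>1$. Put $n=q-1$. For all $A\in\R^{d\times d}$ and $w\in\R^d$,
\[
\big|2A^\top w-qAw-q(\tr A)w\big|^2\le|w|^2\Big(4n^2|A|^2+2qn\big[(\tr A)^2-\tr(A^2)\big]\Big).
\]
\end{lemm}

\begin{proof}
For $d=1$ this is an equality. Otherwise, by rotation and scaling, assume $w=e_1$. Let $A'=(A_{ij})_{i,j\ge2}$. The left side is
\[
(2nA_{11}+q\tr A')^2+\sum_{j\ge2}(2A_{1j}-qA_{j1})^2.
\]
The right side minus the left side equals
\[
q(q-2)(\tr A')^2+2n\big(2n|A'|^2-q\tr(A'^2)\big)+(q-2)\sum_{j\ge2}\big(q(2A_{1j}-A_{j1})^2+2nA_{j1}^2\big).
\]
Each term is nonnegative, because $2n-q=q-2\ge0$ and $\tr(A'^2)\le|A'|^2$.
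\end{proof}

We use two facts from \cite[Chapter V]{Bha}. The map $H\mapsto H^\sigma$ is operator concave for $0<\sigma\le1$. In an eigenbasis of $G>0$, the derivative of $G^\sigma$ in a direction $G'$ has entries $G'_{ij}(g_i^\sigma-g_j^\sigma)/(g_i-g_j)$, where the $g_i$ are the eigenvalues and the quotient is read as a derivative if $g_i=g_j$.

\begin{lemm}\label{opt}
Let $p>1$ and $\nu=\max\{p,2\}$. Let $A$ be a random positive definite matrix with $A$ and $A^{-1}$ bounded. For $G,H\ge0$ put
\[
F(G)=E(\tr AG)^{p/2},\qquad\Phi(H)=F(H^{1/\nu}).
\]
On $\{H\ge0:\tr H=1\}$, the function $\Phi$ is concave and has a unique maximizer $H$, which is positive definite. With $G=H^{1/\nu}$ and $\mathcal N=\Phi(H)$,
\begin{equation}\label{first}
DF(G)[\,\cdot\,]=\tfrac p2\,\mathcal N\tr(G^{\nu-1}\,\cdot\,).
\end{equation}
If $H'$ is symmetric and traceless, and $S'$ is the derivative of $H^{1/2}$ in the direction $H'$, then
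\begin{equation}\label{second}
D^2\Phi(H)[H',H']\le-\tfrac p\nu\,\mathcal N|S'|^2.
\end{equation}
\end{lemm}

\begin{proof}
The function $\ell(H)=\tr(AH^{1/\nu})$ is concave. So $\ell^\nu$ has convex superlevel sets and is homogeneous of degree one, and hence it is concave. Since $p/(2\nu)\le1$, the function $\Phi=E(\ell^\nu)^{p/(2\nu)}$ is concave too.

Let $H$ be any maximizer. Then $G$ maximizes $F(G)/(\tr G^\nu)^{p/(2\nu)}$. Suppose that $Ge=0$ for a unit vector $e$. Adding $\eps ee^\top$ to $G$ increases $F$ by an amount of order $\eps$, and $\tr G^\nu$ only by $\eps^\nu$. This is impossible, so $G>0$. The Lagrange condition and Euler's identity give \eqref{first}.

Let primes denote derivatives along $H+\eps H'$. Concavity of $\ell^\nu$ means that $(\nu-1)\ell'^2/\ell\le-\ell''$. Since $\nu\ge p$ and $\nu\ge2$,
\[
(\ell^{p/2})''\le\frac p2\ell^{p/2-1}\Big(\ell''+\Big(\frac\nu2-1\Big)\frac{\ell'^2}{\ell}\Big)\le\frac{\nu}{2(\nu-1)}\cdot\frac p2\ell^{p/2-1}\ell''.
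\]
Take expectations and use \eqref{first}. Along the line, $\tr G^\nu=1$, so $\tr(G^{\nu-1}G')=0$ identically. Thus
\[
\Phi''\le\frac{p\nu}{4(\nu-1)}\mathcal N\tr(G^{\nu-1}G'')=-\frac{p\nu}{4(\nu-1)}\mathcal N\tr\big((G^{\nu-1})'G'\big).
\]
Cauchy--Schwarz gives the Stroock--Varopoulos inequality
\[
(g^{\nu-1}-h^{\nu-1})(g-h)\ge\frac{4(\nu-1)}{\nu^2}(g^{\nu/2}-h^{\nu/2})^2,\qquad g,h>0.
\]
Applied entrywise in an eigenbasis of $G$, it yields $\tr((G^{\nu-1})'G')\ge\frac{4(\nu-1)}{\nu^2}|S'|^2$. This proves \eqref{second}. In particular the Hessian is negative definite at $H$, and concavity gives uniqueness.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{appB}

Put $c=c_p$, $q=2p-1$, $\nu=\max\{p,2\}$ and $U=c|b-a|^2$. The exponent conjugate to $r$ is $r'=q/(p-1)$. Our convention is $(\nabla b)_{ij}=\partial_jb_i$.

\smallskip
\textbf{Step 1: reduction to a torus.} By monotone convergence, it suffices to count only the trajectories that stay in a cube $(-L,L)^d$. We may then replace $b$ by an $8L$-periodic field of the same regularity that agrees with $b$ on the cube. We replace $f$ by the periodization of its restriction to the cube. We replace $a$ by $\theta(t)(\zeta(x_1),\dots,\zeta(x_d))+a_0(t)$, where $\zeta$ is smooth and $8L$-periodic, $|\zeta'|\le1$, and $\zeta(x)=x$ on $[-L,L]$. So we work on a torus, and $\nabla a$ has operator norm at most $|\theta|$.

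\smallskip
\textbf{Step 2: a closed equation.} Write $X_t=\phi_{0,t}(y)$, $J_t=\nabla\phi_{0,t}(y)$ and $\Pi_t=\exp(-\int_0^tU(u,X_u)\dd u)$. Fix a smooth function $g>0$. For $G>0$ define $F$ by requiring that, for all test functions $\psi$,
\begin{equation}\label{defF}
\int\psi(x)F(t,x,G)\dd x=\int g(y)\,E\big[\psi(X_t)\,\Pi_t\,(\tr J_t^\top GJ_t)^{p/2}\big]\dd y.
\end{equation}
By duality, it is enough to prove
\begin{equation}\label{goal}
\|F(t,\cdot,I)\|_{r'}\le d^{p/2}e^{(p+d)\int_0^t|\theta|}\|g\|_{r'}.
\end{equation}
A change of variables gives $F(t,x,G)=E(\tr A_{t,x}G)^{p/2}$, where
\[
A_{t,x}=\Big(\frac{g(y)\Pi_t}{\det J_t}\Big)^{2/p}J_tJ_t^\top\qquad\text{evaluated at }y=\phi_{0,t}^{-1}(x).
\]
The noise is additive, so all spatial derivatives of $\phi_{0,t}$ and of its inverse have deterministic bounds. Hence $A_{t,x}$ and $A_{t,x}^{-1}$ are bounded, and $F$ has jointly continuous derivatives of all orders in $(x,G)$. Since $\dot J=\nabla b\,J$, It\^o's formula in \eqref{defF} gives
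\begin{equation}\label{pde}
\partial_tF=\tfrac12\Delta_xF-\dv_x(bF)+D_GF\big[\nabla b^\top G+G\nabla b\big]-UF.
\end{equation}
This holds first weakly, and then classically, because the right side is continuous.

\smallskip
\textbf{Step 3: the optimal norm.} Put $\Phi(t,x,H)=F(t,x,H^{1/\nu})$. Let $H(t,x)$ and $\mathcal N(t,x)>0$ be the maximizer and the maximum from Lemma \ref{opt}, and let $S=H^{1/2}$. By \eqref{second} and the implicit function theorem, they are smooth in $x$ and $C^1$ in $t$. The first derivatives of $\mathcal N$ are those of $\Phi$ at fixed $H$. Differentiating the critical point equation and using \eqref{second}, we get
\[
\Delta_x\Phi=\Delta\mathcal N+\sum_jD_H^2\Phi[\partial_jH,\partial_jH]\le\Delta\mathcal N-\frac p\nu\mathcal N|\nabla S|^2.
\]
By \eqref{first}, the third term on the right of \eqref{pde} equals $p\mathcal N\tr(H\nabla b)$ at the maximizer. Hence
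\begin{equation}\label{sub}
\partial_t\mathcal N\le\tfrac12\Delta\mathcal N-\frac p{2\nu}\mathcal N|\nabla S|^2-\dv(b\mathcal N)+p\mathcal N\tr(H\nabla b)-U\mathcal N.
\end{equation}

\smallskip
\textbf{Step 4: the energy estimate.} Put $W=\mathcal N^{r'/2}S$. Since $|S|=1$,
\[
|W|^2=\mathcal N^{r'},\qquad WW^\top=\mathcal N^{r'}H,\qquad|\nabla W|^2=|\nabla\mathcal N^{r'/2}|^2+\mathcal N^{r'}|\nabla S|^2.
\]
We also have
\[
\frac{r'-1}{r'}=\frac pq,\qquad\frac{2(r'-1)}{r'^2}=\frac c{q^2}\le\frac p{2\nu}.
\]
The last inequality holds because $q^2-4\nu(p-1)$ equals $1$ if $\nu=p$, and $(2p-3)^2$ if $\nu=2$. Multiply \eqref{sub} by $\mathcal N^{r'-1}$ and integrate by parts. This gives
\begin{equation}\label{energy}
\frac1{r'}\frac{\mathrm d}{\mathrm dt}\int|W|^2\le-\frac c{q^2}\int|\nabla W|^2+\frac pq\int b\cdot V-\int U|W|^2,
\end{equation}
where $V=\nabla|W|^2-q\dv(WW^\top)$. In terms of the columns $w$ of $W$,
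\[
V=\sum_wV(w),\qquad V(w)=2(\nabla w)^\top w-q(\nabla w)w-q(\dv w)w.
\]
As $p$ is admissible, Lemma \ref{alg} applies with $n=2(p-1)$. Together with Young's inequality, it gives
\[
\frac pq(b-a)\cdot V(w)\le U|w|^2+\frac{p^2}{4cq^2}\Big(4n^2|\nabla w|^2+2qn\big[(\dv w)^2-\tr((\nabla w)^2)\big]\Big).
\]
The expression in square brackets is the divergence of $(\dv w)w-(\nabla w)w$, so its integral vanishes. Since $pn=c$, summing over the columns yields
\[
\frac pq\int(b-a)\cdot V\le\int U|W|^2+\frac c{q^2}\int|\nabla W|^2.
\]
These terms cancel the negative terms in \eqref{energy}. What remains is
\[
\frac1{r'}\frac{\mathrm d}{\mathrm dt}\int\mathcal N^{r'}\le\frac pq\int a\cdot V=\int\Big(p\tr(H\nabla a)-\frac pq\dv a\Big)\mathcal N^{r'}\le(p+d)|\theta|\int\mathcal N^{r'}.
\]
Therefore $\|\mathcal N(t)\|_{r'}\le e^{(p+d)\int_0^t|\theta|}\|\mathcal N(0)\|_{r'}$. At time $0$ the maximizer is $H=I/d$, so $\mathcal N(0)=d^{(1-1/\nu)p/2}g$. At time $t$, testing with $H=I/d$ gives $\mathcal N(t)\ge d^{-p/(2\nu)}F(t,\cdot,I)$. This proves \eqref{goal}. \qed

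\begin{thebibliography}{99}

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli and M. Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, \emph{Electron. J. Probab.} 24 (2019), no. 136.

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{Dav} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007), rnm124.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FT} S. Fang and R. Tian, Malliavin calculus and stochastic differential equations, arXiv:2507.13747.

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem{KSS} D. Kinzebulatov, Yu. A. Semenov and R. Song, Stochastic transport equation with singular drift, arXiv:2102.10610.

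\bibitem{KR} N. V. Krylov and M. R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, \emph{Probab. Theory Related Fields} 131 (2005), 154--196.

\bibitem{Lew} D. R. Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.

\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem{MMNPZ} O. Menoukeu-Pamen, T. Meyer-Brandis, T. Nilssen, F. Proske and T. Zhang, A variational approach to the construction and Malliavin differentiability of strong solutions of SDE's, \emph{Math. Ann.} 357 (2013), 761--799.

\bibitem{MM} O. Menoukeu-Pamen and S. E. A. Mohammed, Flows for singular stochastic differential equations with unbounded drifts, arXiv:1704.03682.

\bibitem{MNP} S. E. A. Mohammed, T. Nilssen and F. Proske, Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation, \emph{Ann. Probab.} 43 (2015), 1535--1576.

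\bibitem{Nil} T. Nilssen, One-dimensional SDE's with discontinuous, unbounded drift and continuously differentiable solutions to the stochastic transport equation, preprint, University of Oslo, 2012.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Rez} F. Rezakhanlou, Regular flows for diffusions with rough drifts, arXiv:1405.5856.

\bibitem{Ver} A. Yu. Veretennikov, On the strong solutions of stochastic differential equations, \emph{Theory Probab. Appl.} 24 (1979), 354--366.

\bibitem{XZ} L. Xie and X. Zhang, Sobolev differentiable flows of SDEs with local Sobolev and super-linear growth coefficients, \emph{Ann. Probab.} 44 (2016), 3661--3687.

\bibitem{Zvo} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Math. USSR-Sb.} 22 (1974), 129--149.

\end{thebibliography}

\end{document}
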